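\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}

\begin{document}

\title{Real quadrics with prescribed conjugate flats in $\P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complete quadrics, characteristic numbers, enumerative geometry,
real solutions.}

\begin{abstract}
Two flats of equal dimension are conjugate with respect to a quadric if each
meets the polar of the other. The number of quadrics in $\P^n$ for which
$N=n(n+3)/2$ general pairs of flats are conjugate is one of Schubert's
characteristic numbers. We prove that these problems are fully real, for
every $n$ and all dimensions of the flats, and that one configuration of real
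flags serves for all of them at once. This yields a real B\'ezout theorem for
complete quadrics: any $N$ globally generated line bundles have real sections
whose common zeros are all real and simple.
\end{abstract}

\maketitle

\section*{Introduction}

Fulton~\cite[p.~55]{Fu} asked how many of the solutions to a problem of
enumerative geometry can be real. The problem is \emph{fully real} if it has a
real instance with the generic number of solutions, all of them simple and
real. When the unknown figure is a linear space, much is known. The special
Schubert calculus is fully real by work of Sottile~\cite{So99}, and so is
every Schubert problem on a Grassmannian by work of Vakil~\cite{Va} (see
also~\cite{MTV}). Sottile and Theobald~\cite{ST} proved the same for flats
tangent to given quadrics.

Far less is known when the unknown figure is the quadric. Ronga, Tognoli, and
Vust~\cite{RTV} showed that the $3264$ conics tangent to five conics can all
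be real, and Brugall\'e and Puignau~\cite{BP} treated conics meeting linear
spaces in $\P^n$. For quadric surfaces, Brysiewicz, Fevola, and
Sturmfels~\cite{BFS} certified fully real instances for $46$ of Schubert's
$55$ characteristic numbers by numerical computation. Here we realize every
characteristic number of quadrics, in every dimension, by real solutions.

Let $Q$ be the symmetric matrix of a smooth quadric in $\P^n$, and let $L$ and
$L'$ be $(k{-}1)$-planes, given by $(n+1)\times k$ matrices. They are
\emph{conjugate} with respect to $Q$ if $L$ meets the polar of $L'$, that is,
if
\[
   \det (L^\T Q\,L')\ =\ 0\,.
\]
A flat is tangent to $Q$ exactly when it is conjugate to itself. Conjugacy and
tangency therefore define the same divisor class $\mu_k$ on the variety $X$ of
complete quadrics, whose dimension is $N:=n(n+3)/2$. The products
$\mu_{k_1}\cdots\mu_{k_N}$ are the \emph{characteristic
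numbers}~\cite{Sch,DP}. Some values for $n=3$ follow.
\[
 \begin{array}{|c||c|c|c|c|c|c|c|c|c|c|}\hline
  b&0&1&2&3&4&5&6&7&8&9\\\hline\hline
  \rule{0pt}{13pt}\mu_1^{9-b}\mu_2^b&1&2&4&8&16&32&56&80&92&92\\\hline
  \rule{0pt}{13pt}\mu_1^{9-b}\mu_3^b&1&3&9&17&21&21&17&9&3&1\\\hline
 \end{array}
\]

\begin{theorem}\label{T:main}
For every $n\ge1$ there are $N$ pairs of real complete flags in $\P^n$ with
the following property. Let $k_1,\dots,k_N\in\{1,\dots,n\}$ be arbitrary, and
for each $i$ impose the condition that the two $(k_i{-}1)$-planes of the $i$th
pair be conjugate. These conditions meet transversally in exactly
$\mu_{k_1}\cdots\mu_{k_N}$ complete quadrics, all of which are smooth and
real.
\end{theorem}

Consequently, reality places no restriction on the intersection numbers of
base-point-free divisor classes on $X$.

\begin{theorem}\label{T:bezout}
Any $N$ globally generated line bundles on $X$ have real sections whose common
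zeros are all real and simple.
\end{theorem}

The two flags in each of our pairs are different, and the proof depends on
this. We do not settle whether one can take $L=L'$ throughout. For example,
Theorem~\ref{T:bezout} gives nine real divisors in the class of tangency to a
quadric surface that meet in $666\,841\,088$ real points. It does not prove
the conjecture of~\cite{BFS} that tangency divisors themselves can do so.

We specialize the conditions one at a time, following Sottile's method of
Schubert induction~\cite{So00}. He expected a variant of that method to apply
to some spherical varieties. It requires reduced limits, and the limits along
the Borel orbits of $X$ are not reduced. We instead embed $X$ in the variety
of complete collineations and use a Borel subgroup of the larger group acting
there, whose orbits turn out to be transverse to $X$. Multiplicities still
occur, but a Newton polygon argument shows that each multiple point splits
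into real ones, with no condition on signs.

Section~\ref{S:prelim} recalls complete quadrics and collineations, and
Section~\ref{S:proof} proves Theorem~\ref{T:main}. In Section~\ref{S:bezout}
we deduce Theorem~\ref{T:bezout} and extend both results to quadrics of lower
rank.

\section{Preliminaries}\label{S:prelim}

Rows and columns of matrices are indexed by $0,\dots,n$, and
$G:=GL_{n+1}(\C)$. The variety $Y$ of \emph{complete collineations} is the
closure of the image of
\[
  G\ \longrightarrow\ \prod_{k=1}^n\P\bigl(\mathrm{End}(\wedge^k\C^{n+1})\bigr)\,,
  \qquad A\ \longmapsto\ (\wedge^1A,\dots,\wedge^nA)\,,
\]
and $X\subset Y$ is the closure of the image of the symmetric matrices. The
homogeneous coordinates on the $k$th factor are the minors $\Delta_{I,J}$ with
$|I|=|J|=k$. We call them the \emph{coordinates of size $k$}. They are
sections of a line bundle whose restriction to $X$ has class $\mu_k$. If
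$p_I(L)$ denotes a Pl\"ucker coordinate, the Cauchy--Binet formula reads
\begin{equation}\label{E:CB}
  \det(L^\T A\,L')\ =\ \sum_{|I|=|J|=k}p_I(L)\,p_J(L')\,\Delta_{I,J}(A)\,.
\end{equation}
The right side extends the conjugacy condition to all of $Y$.

The group $G\times G$ acts on $Y$ by $A\mapsto gAg'^{\,\T}$, and its diagonal
subgroup preserves $X$. We use the following standard facts.

\begin{proposition}[see \cite{DP,La,Th}]\label{P:standard}
\mbox{}
\begin{enumerate}
\item[(a)] A point of $Y$ amounts to two partial flags
$\C^{n+1}=V_0\supset\dots\supset V_m=0$ and $\C^{n+1}=W_0\supset\dots\supset
W_m=0$ with $\dim V_i=\dim W_i$, together with nondegenerate pairings of
$V_{i-1}/V_i$ with $W_{i-1}/W_i$, each up to a scalar. The point is real if
and only if these data can be chosen real. It lies in $X$ if and only if the
flags coincide and the pairings are symmetric.

\item[(b)] The $G\times G$-orbits $Y_S$ are indexed by the set
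$S\subset\{1,\dots,n\}$ of codimensions of $V_1,\dots,V_{m-1}$. Each
$X_S:=X\cap Y_S$ is one orbit of the diagonal subgroup.

\item[(c)] For $z\in(\C^\times)^n$ let
$D(z):=\mathrm{diag}(1,z_1,z_1z_2,\dots,z_1\cdots z_n)$, and let $u,v$ be
unipotent upper triangular matrices. The map $(u,z,v)\mapsto u^\T D(z)v$
extends to all $z\in\C^n$ as an open embedding of an affine space into $Y$. In
this chart $X$ is given by $u=v$, and $Y_S$ is the locus where $z_l=0$ exactly
for $l\in S$.
\end{enumerate}
\end{proposition}

In particular, $X$ and $Y$ are smooth, $Y_S$ has codimension $|S|$, and $X$ is
transverse to every $Y_S$. We write $D(z)$ for the point $(1,z,1)$ of the
chart also when some $z_l$ vanish.

Let $B\subset G$ be the group of upper triangular matrices, and put
\[
   H\ :=\ B\times B^\T\ \subset\ G\times G\,.
\]
Thus $H$ acts by $A\mapsto bAb'$ with $b,b'\in B$. A \emph{monomial point} of
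$Y$ is a point $\sigma D(z)\tau$ with permutation matrices $\sigma,\tau$ and
$z\in\{0,1\}^n$. Every point of $Y$ can be moved to a monomial point by an
element of $H$, and by a real element if the point is real. Indeed, the Bruhat
decomposition first turns the two flags of Proposition~\ref{P:standard}(a)
into coordinate flags. Their stabilizers in $H$ induce full triangular groups
on the quotients, and these turn each pairing into a permutation matrix.

Hence $H$ has finitely many orbits in $Y$. Each is an affine variety, since
$H$ is connected and solvable. From now on \emph{orbit} means $H$-orbit, and
codimensions of orbits are taken in $Y$. These orbits have been studied in
detail by Brion~\cite{Br98} and Springer~\cite{Sp}. We prove what we need
about them directly.

\section{Proof of the main theorem}\label{S:proof}

The idea is already visible for a conic $(q_{ij})$. Move a point to $e_0$ and
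a line to $e_0e_1$. The conditions to contain the point and to touch the line
become
\[
   q_{00}\ =\ 0\,,\qquad q_{00}q_{11}-q_{01}^2\ =\ 0\,.
\]
This limit is a double component, and a sign decides whether the two nearby
sheets are real. For conjugacy we may send one flag to $(e_2,\,e_1e_2)$ and
the other to the opposite flag $(e_0,\,e_0e_1)$. The conditions become
\[
   q_{20}\ =\ 0\,,\qquad q_{10}q_{21}-q_{11}q_{20}\ =\ 0\,,
\]
and the square has been replaced by a product of two distinct real factors.
These last equations are $H$-stable. The following lemma explains the
improvement. Its proof is modeled on the usual proof that opposite Schubert
cells are transverse.

\begin{lemma}\label{L:transverse}
The variety $X$ is transverse to every orbit $O$. If $O$ has codimension $N$,
then all points of $X\cap O$ are real.
\end{lemma}

\begin{proof}
Let $O\subset Y_S$. By Kleiman's theorem~\cite{Kl}, the translate $\gamma O$
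is transverse to $X_S$ in $Y_S$ for all $\gamma$ in a dense open subset of
$G\times G$. Since $BB^\T$ is dense in $G$, the products $(g,g)h$ with $g\in
G$ and $h\in H$ are dense in $G\times G$, so we may take $\gamma=(g,g)h$. Now
$(g,g)$ preserves $X_S$ and $h$ preserves $O$. Hence $O$ itself is transverse
to $X_S$ in $Y_S$. As $X$ is transverse to $Y_S$, it is transverse to $O$ in
$Y$.

If $O$ has codimension $N$, then $X\cap O$ is finite. The diagonal torus,
acting by $A\mapsto dAd$, preserves both $X$ and $O$, so it fixes each point
of $X\cap O$. The flag $V_\bullet$ of a fixed point consists of coordinate
subspaces. Each of its quadratic forms is an eigenvector of the torus, and so
is a multiple of a monomial. Such a point is real.
\end{proof}

Next we describe an orbit closure along a boundary orbit of codimension one.
We use a slice with a torus action, as in~\cite{Br99}. Let $E_{ij}$ denote a
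matrix unit. An \emph{axis} through the monomial point $\sigma D(z)\tau$ is a
curve $c\colon\C\to Y$ of one of the following forms:
\begin{enumerate}
\item[(i)] $c(x)=\sigma(1+xE_{ij})D(z)\tau$ or
           $c(x)=\sigma D(z)(1+xE_{ij})\tau$, with $i\ne j$;
\item[(ii)] $c(x)=\sigma D(z+xe_l)\tau$, where $z_l=0$.
\end{enumerate}
A holomorphic map is called real if it commutes with complex conjugation.

\begin{lemma}\label{L:branches}
Let $O$ and $O'\subset\overline{O}$ be orbits with $\dim O'=\dim O-1$, and let
$p\in O'$ be real. Near $p$, the variety $\overline O$ is a finite union of
complex submanifolds that meet only along $O'$. Each has a real
parametrization by local coordinates $(r,x)\in\C^{\dim O'}\times\C$, centered
at $p$, of the form
\[
   (r,x)\ \longmapsto\ h(r)\cdot c(x)\,.
\]
Here $h$ is a real holomorphic map to $H$, and $c$ is an axis with $c(0)\in
O'$ and $c(x)\in O$ for $x\neq0$.
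\end{lemma}

\begin{proof}
Applying a real element of $H$, we may suppose that $p=\sigma D(z)\tau$ is
monomial. We remove $\sigma$ and $\tau$ at the cost of conjugating the two
factors of $H$ by permutation matrices. Then $H$ still contains all pairs of
diagonal matrices. For $i\ne j$, it also contains left multiplication by one
of the two groups $1+\C E_{ij}$ and $1+\C E_{ji}$.

Cut $\{0,\dots,n\}$ into \emph{blocks} by separating $l-1$ from $l$ whenever
$z_l=0$, and let $\beta(i)$ be the block of $i$. Let $T_p$ be the group of
pairs $(d,d')$ of invertible diagonal matrices such that
$d_id'_i=\zeta_{\beta(i)}$ depends only on the block. It is a torus with
coordinates $d_i$ and $\zeta_\beta$, and it fixes $p$. It scales the
coordinates of the chart in Proposition~\ref{P:standard}(c) by the characters
\[
  u_{ij}:\ \frac{d_j}{d_i}\,,\qquad
  v_{ij}:\ \frac{\zeta_{\beta(j)}}{\zeta_{\beta(i)}}\cdot\frac{d_i}{d_j}\,,\qquad
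  z_l:\ \frac{\zeta_{\beta(l)}}{\zeta_{\beta(l-1)}}\,.
\]
The nontrivial characters in this list are distinct. Two of them are
multiplicatively dependent only if they belong to $u_{ij}$ and $v_{ij}$ with
$i,j$ in the same block.

The tangent space of $O'$ at $p$ is $T_p$-stable. It contains the directions
with trivial character, since these come from multiplying by diagonal
matrices. It is therefore a coordinate subspace. If $i<j$ lie in one block,
then $1+xE_{ij}$ commutes with $D(z)$. So left multiplication by $1+xE_{ji}$
and by $1+xE_{ij}$ moves $p$ in the directions $u_{ij}$ and $v_{ij}$,
respectively, and at least one of these is tangent to $O'$.

Let $\Sigma$ be the affine subspace through $p$ spanned by the coordinate
directions not tangent to $O'$. The characters of $T_p$ on $\Sigma$ are
nontrivial and pairwise independent. A point of $\Sigma$ with two nonzero
coordinates thus has a $T_p$-orbit of dimension at least two. Consequently,
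every irreducible $T_p$-stable curve in $\Sigma$ is a coordinate line through
$p$, and such a line is an axis.

Choose a real holomorphic map $h$ to $H$, with $h(0)=1$, such that $r\mapsto
h(r)\cdot p$ gives local coordinates on $O'$. Then $(r,s)\mapsto h(r)\cdot s$
is a local isomorphism from $\C^{\dim O'}\times\Sigma$ to $Y$. Since
$\overline O$ is $H$-stable, it corresponds to
$\C^{\dim O'}\times(\Sigma\cap\overline O)$. Near $p$, the $T_p$-stable set
$\Sigma\cap\overline O$ therefore has pure dimension one, so it is a union of
axes. For each such axis $c$, the points $c(x)$ with $x\ne0$ form one
$T_p$-orbit. The $H$-orbit containing them lies in $\overline O$ and has
dimension at least $\dim O'+1$, so it is $O$.
\end{proof}

We now define the flags. Let $P_k$ consist of the first $k$ columns of the
Vandermonde matrix $((i+1)^j)_{0\le i,j\le n}$, so that every $p_I(P_k)$ is
nonzero. For $t>0$ set
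\[
  \lambda(t):=\mathrm{diag}\bigl(t^{2^{n-i}}\bigr)_{0\le i\le n}\,,\qquad
  \lambda'(t):=\mathrm{diag}\bigl(t^{2^{n+1+j}}\bigr)_{0\le j\le n}\,.
\]
As $k$ varies, the column spans of $\lambda(t)P_k$ and $\lambda'(t)P_k$ form a
pair of real flags. By~\eqref{E:CB}, their $k$th conjugacy condition is
\[
  f_{k,t}\ :=\ \sum_{|I|=|J|=k}t^{\omega(I,J)}\,p_I(P_k)\,p_J(P_k)\,\Delta_{I,J}\,,
\]
where $\omega(I,J):=\sum_{i\in I}2^{n-i}+\sum_{j\in J}2^{n+1+j}$ is the
\emph{weight} of $\Delta_{I,J}$. Distinct coordinates have distinct weights.
At any point of $Y$, therefore, $f_{k,t}$ is a nonzero polynomial in $t$. Its
order is the least weight of a coordinate of size $k$ that is nonzero there.

Let $h\in H$ act by $A\mapsto bAb'$. The matrices
$\lambda(t)^{-1}b^\T\lambda(t)$ and $\lambda'(t)^{-1}b'\lambda'(t)$ are
polynomial in $t$, and at $t=0$ they are the diagonal parts of $b$ and $b'$.
Applying~\eqref{E:CB} to $L=b^\T\lambda(t)P_k$ and $L'=b'\lambda'(t)P_k$ gives
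\begin{equation}\label{E:move}
  f_{k,t}(h\cdot A)\ =\ \sum_{|I|=|J|=k}t^{\omega(I,J)}\,e_{I,J}(h,t)\,\Delta_{I,J}(A)\,,
\end{equation}
where the $e_{I,J}$ are real polynomials and $e_{I,J}(h,0)\neq0$ for every
$h\in H$. This is an identity of linear forms in the coordinates of $A$, so it
holds on all of $Y$.

By~\eqref{E:move}, the order of $f_{k,t}$ in $t$ is constant along each orbit
$O$. Hence the nonzero coordinate of size $k$ and least weight is the same at
all points of $O$. We denote it by $s_{O,k}$. It vanishes nowhere on $O$.

\begin{lemma}\label{L:split}
Let $c$ be an axis with $c(x)\in O$ for $x\ne0$, and let
$\gamma(x)=h(x)\cdot c(x)$, where $h$ is a real holomorphic germ with values
in $H$. Suppose that $s_{O,k}$ vanishes to order $a$ along $\gamma$ at $x=0$.
Then for all small $t>0$, the function $f_{k,t}(\gamma(x))$ has $a$ distinct
nonzero real zeros that tend to $0$ with $t$.
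\end{lemma}

\begin{proof}
We claim that the coordinates of size $k$ of $c(x)$ can be scaled so that each
nonzero one has the form $\pm x^m$, and the exponents that occur form an
interval $0,1,\dots,M$. We claim further that if $\omega_m$ is the least
weight of a coordinate with exponent $m$, then the differences
$\delta_m:=\omega_{m-1}-\omega_m$ satisfy
\begin{equation}\label{E:convex}
   \delta_1\ >\ \delta_2\ >\ \dots\ >\ \delta_M\,.
\end{equation}

Suppose that $c$ has type (i). The coordinates of $D(z)$ form a nonzero
diagonal matrix with entries $0$ and $1$. The matrix $\wedge^k(1+xE_{ij})$ has
ones on the diagonal and entries $0,\pm x$ elsewhere. So the first claim holds
with $M\le1$, and~\eqref{E:convex} is vacuous.

Suppose that $c$ has type (ii). Let $R$ and $R'$ be the blocks of $D(z)$
containing $l-1$ and $l$, and let $I_0$ be the set of indices preceding $R$.
Put $k':=k-|I_0|$. The coordinates are constant unless $0<k'<|R|+|R'|$. In
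that case, the nonzero coordinates of $D(z+xe_l)$ are the $\Delta_{I,I}$ with
$I=I_0\cup K$, where $K\subset R\cup R'$ and $|K|=k'$. Their values are
$x^{|K\cap R'|-m_0}$, where $m_0=\max(0,k'-|R|)$. This proves the first claim.

The permutations $\sigma,\tau$ send each diagonal position to some matrix
position, and this assigns distinct weights to the elements of $R\cup R'$. Up
to a constant, the weight of the coordinate given by $K$ is the sum of the
weights of its elements. When $|K\cap R'|$ is fixed, the sum is least if $K$
consists of the lightest elements of $R$ and the lightest elements of $R'$.
Raising the exponent by one discards the heaviest chosen element of $R$ and
adds the lightest unchosen element of $R'$. The discarded weights strictly
decrease and the added weights strictly increase, which
gives~\eqref{E:convex}.

Comparing lowest terms in $t$ in~\eqref{E:move} shows that $s_{O,k}$ has the
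same order along $\gamma$ as along $c$. Thus $\omega_a$ is the smallest of the
distinct numbers $\omega_m$. If $a=0$ there is nothing to prove, and otherwise
$\delta_1>\dots>\delta_a>0$.

Fix $1\le m\le a$ and substitute $x=\xi t^{\delta_m}$ into the
expression~\eqref{E:move} for $f_{k,t}(\gamma(x))$. By~\eqref{E:convex}, the
sequence $\omega_i+i\delta_m$ attains its minimum exactly at $i=m-1$ and
$i=m$. Hence precisely two terms have least order in $t$. Dividing by that
power of $t$ leaves a real holomorphic function of $(\xi,t)$, whose value at
$t=0$ is
\[
   \alpha\,\xi^{m-1}+\alpha'\xi^{m}
\]
with nonzero real numbers $\alpha,\alpha'$. By the implicit function theorem,
the simple zero $-\alpha/\alpha'$ continues to a real zero $\xi_m(t)$. The
resulting zeros $\xi_m(t)\,t^{\delta_m}$, for $m=1,\dots,a$, have different
orders in $t$, so they are distinct when $t$ is small.
\end{proof}

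\begin{theorem}\label{T:induction}
There are positive numbers $t_1,\dots,t_N$ such that the following holds for
each $j=0,\dots,N$ and all $k_1,\dots,k_j\in\{1,\dots,n\}$. The scheme
\[
   Z\ :=\ X\cap\{f_{k_1,t_1}=\dots=f_{k_j,t_j}=0\}
\]
misses every orbit of codimension greater than $N-j$, and it meets every orbit
of codimension $N-j$ in finitely many reduced real points.
\end{theorem}

Theorem~\ref{T:main} is the case $j=N$. There $Z$ lies in the open orbit, so
it consists of smooth quadrics. It is finite and reduced, so it has
$\mu_{k_1}\cdots\mu_{k_N}$ points.

\begin{proof}
The case $j=0$ is Lemma~\ref{L:transverse}. Suppose that $j<N$ and that
$t_1,\dots,t_j$ have been chosen. Fix $k_1,\dots,k_j$, and hence $Z$, and fix
$k=k_{j+1}$. There are only finitely many such choices and finitely many
orbits. It is thus enough to verify the assertion for $Z\cap\{f_{k,t}=0\}$,
one orbit at a time, for all sufficiently small $t>0$.

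By induction, $Z$ has finitely many points in orbits of codimension at least
$N-j$. For small $t$, the section $f_{k,t}$ vanishes at none of them. This
proves the first assertion.

Now let $O$ have codimension $N-j-1$, and put $C:=Z\cap\overline O$. Since $Y$
is smooth, each component of $C$ has dimension at least one. The set
$C\setminus O$ is finite. A component of dimension two or more would contain a
complete curve missing this set, which is impossible because $O$ is affine.
For the same reason every component meets $C\setminus O$. So $C$ is empty or a
projective curve, and $f_{k,t}$ vanishes identically on none of its
components.

Let $p\in C\setminus O$. By induction, $p$ is a real, reduced point of $Z\cap
O'$ for an orbit $O'$ of codimension $N-j$. Hence $Z$ is smooth of dimension
$N-j$ at $p$ and transverse to $O'$ there. Consider one of the manifolds of
Lemma~\ref{L:branches}, in which $O'$ is the hypersurface $x=0$. Then $Z$
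meets this manifold transversally, in a smooth curve on which $x$ is a local
coordinate. This curve has a real parametrization
\[
   \gamma(x)\ =\ h(r(x))\cdot c(x)\,.
\]
As $p$ and the manifold vary, the arcs $\gamma$ are exactly the branches of
$C$ at the points of $C\setminus O$.

Let $a_\gamma$ be the order of $s_{O,k}$ along $\gamma$. Since $s_{O,k}$ has
no zero in $O$, it has $\sum_\gamma a_\gamma$ zeros on the normalization of
$C$, counted with multiplicity. The same is true of $f_{k,t}$, which is a
section of the same line bundle. For small $t$, Lemma~\ref{L:split} supplies
$\sum_\gamma a_\gamma$ distinct real zeros of $f_{k,t}$ on these arcs. They
must be all of its zeros, and each must be simple. They lie in $O$, at points
where $Z\cap O$ is a smooth curve. Thus $Z\cap\{f_{k,t}=0\}\cap O$ consists of
finitely many reduced real points.
\end{proof}

The proof only asks that each $t_{j+1}$ be small enough in terms of
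$t_1,\dots,t_j$. In particular, the flags may be taken to be rational.

\section{Other divisor classes and quadrics of lower rank}\label{S:bezout}

Theorem~\ref{T:induction} applies to all orbits, so it also solves the
enumerative problems on degenerate quadrics. For $S\subset\{1,\dots,n\}$, the
closure $\overline{X_S}$ is smooth of dimension $N-|S|$. For instance, when
$n=3$ and $S=\{3\}$, it is the variety of complete conics in the dual
projective $3$-space.

\begin{theorem}\label{T:strata}
Let $S\subset\{1,\dots,n\}$ and $d:=N-|S|$.
\begin{enumerate}
\item[(a)] For all $k_1,\dots,k_d$, the conditions
$f_{k_1,t_1}=\dots=f_{k_d,t_d}=0$ cut $\overline{X_S}$ transversally in real
points, all of which lie in $X_S$.
\item[(b)] Any $d$ line bundles on $\overline{X_S}$ with classes
$\sum_k a_{ik}\mu_k$, where the $a_{ik}$ are nonnegative integers, have real
sections whose common zeros are all real and simple.
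\end{enumerate}
\end{theorem}

The globally generated line bundles on $X$ are exactly those whose classes are
nonnegative integer combinations of $\mu_1,\dots,\mu_n$ (see~\cite{DP}).
Theorem~\ref{T:bezout} is therefore the case $S=\emptyset$ of part (b).

\begin{proof}
The variety $\overline{Y_S}$ has one orbit of codimension $|S|$, and its other
orbits have larger codimension. So (a) is the case $j=d$ of
Theorem~\ref{T:induction}.

For (b), choose for each $i$ and $k$ a collection of $a_{ik}$ pairs of real
$(k{-}1)$-planes close to the pair defining $f_{k,t_i}$. Let $F_i$ be the
product, over all $k$, of the corresponding sections~\eqref{E:CB}. Selecting
one factor from each $F_i$ gives a small real perturbation of one of the
systems in (a). As $\overline{X_S}$ is projective, the zeros of the perturbed
system are still all real and simple.

At any given point of $Y$, the section~\eqref{E:CB} is nonzero for a general
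pair $(L,L')$. Real pairs close to a given one are Zariski dense. Choosing the
pairs one after another, we may therefore also arrange that no $d+1$ of the
factors have a common zero on $\overline{X_S}$. Then exactly one factor of
each $F_i$ vanishes at a common zero of $F_1,\dots,F_d$, and this zero is real
and simple.
\end{proof}

We close with a statement that does not mention complete quadrics. For $1\le
r\le n$, let $\mathcal{C}_r\subset\P^N\times\P^N$ be the conormal variety of
the symmetric matrices of rank at most $r$. It is the closure of the set of
pairs $(A,A')$ of symmetric matrices with $AA'=0$ whose ranks are $r$ and
$n+1-r$. Its bidegrees are the algebraic degrees of semidefinite
programming~\cite{NRS}.

\begin{corollary}
Let $a+b=N-1$. There are real linear subspaces $\Lambda,\Lambda'\subset\P^N$
of codimensions $a$ and $b$ such that, for every $r$, the intersection
$\mathcal{C}_r\cap(\Lambda\times\Lambda')$ is transverse and consists of real
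points.
\end{corollary}

\begin{proof}
Identify $\wedge^nA$ with the adjugate of $A$. The coordinates of sizes $1$
and $n$ then map $\overline{X_{\{r\}}}$ onto $\mathcal{C}_r$. They map
$X_{\{r\}}$ isomorphically onto the open set where the ranks are $r$ and
$n+1-r$. Apply Theorem~\ref{T:strata}(a) with $a$ of the $k_i$ equal to $1$
and the others equal to $n$. This gives $a$ real linear equations in $A$ and
$b$ in $A'$, which do not depend on $r$. If necessary, a small perturbation
makes each set of equations linearly independent.
\end{proof}

A semidefinite program imposes an orthogonality relation between the equations
of $\Lambda$ and those of $\Lambda'$. Like the relation $L=L'$ for tangency,
it is not provided by this construction.

\end{document}
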